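# Testing in Poisson Noise: The Sample Complexity of Tolerant Identity and Closeness Testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies how many samples are needed to decide whether two distributions on $k$ symbols are within $\ell_1$ distance $\varepsilon_1$ or at least $\varepsilon_2$ apart. Either one distribution is known (identity testing) or neither is (closeness testing). The best available bounds, due to Canonne, Jain, Kamath and Li, differ by a factor of $\log k$. Here both sample complexities are determined up to universal constants, for all $k\ge2$ and all $0\le\varepsilon_1<\varepsilon_2\le1$. Neither of the earlier bounds is tight in general. For example, at $\varepsilon_2=k^{-1/4}\log k$ and $\varepsilon_1=\varepsilon_2^2$, identity testing needs order $k/(\log\log k)^3$ samples and closeness testing needs order $k/\log\log k$. The tests and the converse both use Poisson–Charlier identities for the Poisson noise channel, evaluated at a complex Gaussian argument.

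## I. Introduction

A hypothesized model is rarely exact, so a goodness-of-fit test should accept small discrepancies while rejecting large ones. Let $p$ and $q$ be distributions on $\{1,\dots,k\}$, and fix $0\le\varepsilon_1<\varepsilon_2\le1$. A *tolerant tester* decides between

$$\text{close: }\|p-q\|_1\le\varepsilon_1,\qquad\text{far: }\|p-q\|_1\ge\varepsilon_2,$$

with error probability at most $1/3$ in each case. In *identity testing*, the tester knows $q$ and receives $n$ independent samples from $p$. In *closeness testing*, it receives $n$ independent samples from each distribution and knows neither. Let $n_{\rm id}$ and $n_{\rm cl}$ be the smallest values of $n$ that suffice for all $p$ and $q$. The relevant parameters are

$$\Delta=\varepsilon_2-\varepsilon_1,\qquad r=\frac{\varepsilon_1}{\varepsilon_2},\qquad \rho=\frac r\Delta,\qquad R=\rho+\rho^2 .$$

The two ends of the range are well understood. For $\varepsilon_1=0$, the results of [2]–[4] give

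$$n_{\rm id}\asymp\frac{\sqrt k}{\varepsilon_2^2},\qquad n_{\rm cl}\asymp\frac{\sqrt k}{\varepsilon_2^2}+\frac{k^{2/3}}{\varepsilon_2^{4/3}}. \tag{1}$$

For suitable constant thresholds, Valiant and Valiant [5] showed that the order is $k/\log k$. Jiao, Han and Weissman [6] obtained minimax rates for estimating $\|p-q\|_1$.

The closest earlier work is that of Canonne, Jain, Kamath and Li [7], who treated the intermediate range. Write $n_0$ for the appropriate expression in (1). For $r$ below a universal constant, they proved that both problems satisfy

$$n_0+\frac{kR}{\log k}\ \lesssim\ n\ \lesssim\ n_0+kR, \tag{2}$$

which leaves the exact order open. Tolerant testing in Gaussian and nonparametric models was studied later in [8], and logarithmic gaps for Rényi entropy estimation were recently closed in [9]. We know of no work that closes the gap in (2).

This paper closes it. Three different logarithms appear in the answer:

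$$L_2=\log(e+kr^2),\qquad L_3=\log(e+kr^3\varepsilon_2+kr^4),\qquad L_4=\log(e+kr^4).$$

We prove that

$$n_{\rm id}\asymp\frac{\sqrt k}{\Delta^2}+\frac{kR}{L_2}+k\min\Big\{\frac R{L_4},\frac{R^2}{L_4^3}\Big\}, \tag{3}$$

$$n_{\rm cl}\asymp\frac{\sqrt k}{\Delta^2}+\frac{k^{2/3}}{\Delta^{4/3}}+\frac{kR}{L_3}. \tag{4}$$

The problem is related to estimation in Poisson noise. When the sample size is Poisson, each symbol count is the output $Y$ of a Poisson channel with some input $U\ge0$. Dytso and Poor [1] analyze this channel through the Laplace transform $\mathcal L_U(t)=\mathbb E[e^{-tU}]$, using the representation [1, Theorem 1]

$$\sum_{y\ge0}P_Y(y)(1-t)^y=\mathcal L_U(t). \tag{5}$$

From it they show that the output law determines the input, express the conditional mean, and characterize when that mean is linear. We use a related classical isometry at complex arguments. It gives both the variance of a test statistic and the distance between two output laws. The dark current of their model supplies our reduction from a general reference $q$ to a constant one.

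### A. Notation

The relations $\lesssim$, $\gtrsim$ and $\asymp$ hide universal constants only. Logarithms are natural, and $\mathbb V$ denotes variance. We write $\Pi_\lambda(y)=e^{-\lambda}\lambda^y/y!$, and $Y=\mathcal P(U)$ means that $Y$ has law $\Pi_U$ given $U$. The letters $Z,Z',Z_i$ denote independent complex random variables with density $e^{-|z|^2}/\pi$. They satisfy

$$\mathbb E[e^{sZ+t\bar Z}]=e^{st},\qquad \mathbb E[e^{|Z|^2/2}]=2. \tag{6}$$

### B. Contributions and Outline

1. Section II gives two isometric identities related to (5).
   - Lemma 1 computes the variance of an unbiased estimator.
   - Lemma 2 computes a weighted distance between two output laws.
2. Section III studies an entire function that approximates $|\lambda-\mu|$.
   - Lemma 3 bounds its approximation error.
   - Lemma 4 bounds the cost of estimating it, which is much smaller at low intensities.
3. Section IV builds the inputs needed for the converse.
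   - Lemma 5 gives two inputs with equal moments and very different absolute deviations.
   - Lemma 6 shows that their outputs are close.
4. Section V establishes (3) and (4) as Theorems 1 and 2.

## II. Properties of the Poisson Transformation

The two identities of this section are forms of the classical Poisson–Charlier expansion; see [10] for its statistical uses. Short proofs are included.

### A. Variance of Unbiased Estimators

**Lemma 1.** *Let $m\in\{1,2\}$. Let $f$ be an entire function of exponential type on $\mathbb C^m$ that is real on $[0,\infty)^m$. There is a real function $h$ on $\{0,1,\dots\}^m$ with the following property. For every $\lambda\in[0,\infty)^m$, if the $Y_i=\mathcal P(\lambda_i)$ are independent and $W_i=\lambda_i+\sqrt{\lambda_i}Z_i$, then*

$$\mathbb E[h(Y)]=f(\lambda),\qquad \mathbb V(h(Y))=\mathbb E|f(W)-f(\lambda)|^2\le\mathbb E|f(W)|^2 .$$

*Proof.* Take $m=1$ first. For a constant input, (5) holds at every argument, and together with (6) it gives

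$$\mathbb E[(1+s)^Y(1+t)^Y]=e^{\lambda(s+t+st)}=\mathbb E[e^{sW}e^{t\bar W}].$$

Write $(y)_j=y(y-1)\cdots(y-j+1)$. Comparing coefficients gives $\mathbb E[(Y)_i(Y)_j]=\mathbb E[W^i\bar W^j]$. Thus $z^j\mapsto(y)_j$ is an isometry on polynomials from $L^2(W)$ to $L^2(Y)$, and it fixes constants. By independence, the same holds for $m=2$ with multi-indices.

Let $f(z)=\sum_jc_jz^j$. Since $\sum_j|c_jz^j|$ grows at most exponentially, the series converges in $L^2(W)$. Its image therefore converges in $L^2(Y)$. The limit is $h(y)=\sum_jc_j(y)_j$, which is a finite sum for each $y$. The isometry preserves means and variances, and $\mathbb E[f(W)]=f(\lambda)$ by the mean value property. ∎

### B. Distance Between Output Distributions

**Lemma 2.** *Let $U_0,U_1\ge0$ be bounded, and let $P_i$ be the law of $\mathcal P(U_i)$. For every $\Lambda>0$,*

$$\Xi_\Lambda:=\sum_{y\ge0}\frac{(P_1(y)-P_0(y))^2}{\Pi_\Lambda(y)}=\mathbb E\Big|e^{-\sqrt\Lambda Z}\,(\mathcal L_{U_1}-\mathcal L_{U_0})\big(-Z/\sqrt\Lambda\big)\Big|^2 .$$

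*Proof.* For $u,v\ge0$, direct summation and (6) give

$$\sum_y\frac{\Pi_u(y)\Pi_v(y)}{\Pi_\Lambda(y)}=e^{(u-\Lambda)(v-\Lambda)/\Lambda}=\mathbb E\big[e^{(u-\Lambda)Z/\sqrt\Lambda}\,e^{(v-\Lambda)\bar Z/\sqrt\Lambda}\big]. \tag{7}$$

Integrate in both $u$ and $v$ against the difference of the two input laws. ∎

## III. Properties of a Smoothed Distance

Fix a bandwidth $\tau\ge1$ and define

$$A(z)=\frac2\pi\int_0^\tau\frac{1-\cos tz}{t^2}\,dt,\qquad f(z,w)=A(\sqrt z-\sqrt w)\,A(\sqrt z+\sqrt w).$$

The function $A$ is even and entire, so $A(x-y)A(x+y)$ is even in each of $x$ and $y$. Hence $f$ is entire in $(z,w)$, and it is of exponential type.

Trigonometric approximation of $|x|$ for estimation goes back to Lepski, Nemirovski and Spokoiny [11]. The device of approximating the two factors of $|\lambda-\mu|=|\sqrt\lambda-\sqrt\mu|(\sqrt\lambda+\sqrt\mu)$ separately is from [6].

### A. Approximation Error

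**Lemma 3.** *For $\lambda,\mu\ge0$, let $d=|\lambda-\mu|$ and $v=\sqrt\lambda+\sqrt\mu$. Then*

$$d-\frac{4v}\tau\le f(\lambda,\mu)\le d,\qquad f(\lambda,\mu)\ge\frac{d^2}{25\,(d+2v/\tau+1/\tau^2)} .$$

*Proof.* For real $x$, the integral defining $A(x)$ equals $|x|$ when $\tau=\infty$. Therefore $0\le|x|-A(x)\le2/\tau$. Restricting the integral to $t\le\min\{\tau,1/|x|\}$, where $1-\cos tx\ge t^2x^2/3$, gives

$$A(x)\ge\frac{x^2}{5(|x|+1/\tau)} .$$

Apply these bounds at $u=\sqrt\lambda-\sqrt\mu$ and at $v$, and use $|u|\le v$ and $|u|v=d$. ∎

### B. Bounds on the Variance

Lemma 1 provides an unbiased estimator of $f(\lambda,\mu)$ from independent observations $\mathcal P(\lambda)$ and $\mathcal P(\mu)$. When $\mu$ is known, it also provides one from $\mathcal P(\lambda)$ alone.

**Lemma 4.** *Let $h$ be either estimator, and let $\sigma=\lambda+\mu$. Then*

$$\mathbb V(h)\lesssim\min\{\sigma,\tau^4\sigma^2\}\,e^{16B(\sigma)},\qquad B(\sigma)=\min\{\tau^2,(\tau^4\sigma)^{1/3}\}.$$

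The proof is in Appendix A.

**Remark 1.** In Gaussian noise, estimating an oscillation of frequency $\tau$ without bias costs a factor exponential in $\tau^2$ at every parameter value. In Poisson noise the exponent falls to at most order $(\tau^4\sigma)^{1/3}$ at low intensity. This is the origin of the cubed logarithm in (3).

## IV. Inputs with Nearly Identical Outputs

### A. Matching Moments

Moment matching by duality is a standard source of lower bounds [11], [12]. Its asymmetric form for tolerant testing is due to [7]. The version below also controls the second moment and keeps a large atom at zero, which is what allows far fewer than $\log k$ moments to be matched.

For an integer $D\ge2$ and a real $b>0$, put

$$a=\min\{1,b\},\qquad K=\min\Big\{\frac{2D^2}b,\ \frac{3D}{\sqrt{ab}}\Big\}.$$

**Lemma 5.** *Suppose $0<\varepsilon\le1$ and $\varepsilon K\le1/100$. There are random variables $X_0,X_1$ in $[-a,b]$ whose first $D$ moments agree and which satisfy*

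$$\mathbb E|X_0|\le9\varepsilon^2K,\qquad \mathbb P[X_0=0]\ge\tfrac12,\qquad \mathbb E|X_1|-|\mathbb EX_1|\ge1.3\,\varepsilon,\qquad \mathbb EX_i^2\le18\varepsilon^2D^2 .$$

The proof is in Appendix B.

### B. Bounds on the Output Distance

**Lemma 6.** *Let $U_i=\lambda_0(1+X_i)$ with $\lambda_0>0$ and $X_i$ from Lemma 5, and put $M=\lambda_0b$. If $\lambda_0\le\Lambda\le\lambda_0+M$ and $M^2\le\Lambda D/64$, then*

$$\Xi_\Lambda\lesssim(\varepsilon D/b)^4\,e^{-3D/2}.$$

*Proof.* With $\zeta=Z/\sqrt\Lambda$, the quantity inside the modulus in Lemma 2 equals

$$e^{(\lambda_0-\Lambda)\zeta}\sum_{j>D}\big(\mathbb EX_1^j-\mathbb EX_0^j\big)\frac{(\lambda_0\zeta)^j}{j!}.$$

Each moment difference is at most $36\varepsilon^2D^2b^{j-2}$ in absolute value. Also $\sum_{j>D}x^j/j!\le e^{-D+ex}$ for $x\ge0$. The modulus is therefore at most $36(\varepsilon D/b)^2e^{-D+4M|\zeta|}$. Finally,

$$8M|\zeta|\le\sqrt D\,|Z|\le D/2+|Z|^2/2,$$

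so squaring and applying (6) gives the claim. ∎

## V. The Sample Complexity of Tolerant Testing

**Theorem 1** (identity testing). *For all $k\ge2$ and $0\le\varepsilon_1<\varepsilon_2\le1$,*

$$n_{\rm id}\asymp\frac{\sqrt k}{\Delta^2}+\frac{kR}{L_2}+k\min\Big\{\frac R{L_4},\frac{R^2}{L_4^3}\Big\}.$$

**Theorem 2** (closeness testing). *For all $k\ge2$ and $0\le\varepsilon_1<\varepsilon_2\le1$,*

$$n_{\rm cl}\asymp\frac{\sqrt k}{\Delta^2}+\frac{k^{2/3}}{\Delta^{4/3}}+\frac{kR}{L_3}.$$

The upper bounds are proved in Appendix C and the lower bounds in Appendix D.

**Remark 2.** If $r$ is bounded below by a positive universal constant, then $R\asymp\Delta^{-2}$ and $L_2\asymp L_3\asymp L_4\asymp\log k$. Both right-hand sides then have order $k/(\Delta^2\log k)$.

The formulas are simpler when the far threshold is constant.

**Corollary 1.** *If $\varepsilon_2\asymp1$ and $\varepsilon_1\le\varepsilon_2/2$, then*

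$$n_{\rm id}\asymp\sqrt k+\frac{k\varepsilon_1}{\log(e+k\varepsilon_1^2)},\qquad n_{\rm cl}\asymp k^{2/3}+\frac{k\varepsilon_1}{\log(e+k\varepsilon_1^3)} .$$

*Proof.* Here $R\asymp r\asymp\varepsilon_1$. For $r>0$, the bound $L_2\le L_4+2\log(1/r)$ gives $rL_2\lesssim L_4^3$. The second term of (3) therefore dominates the third. ∎

## VI. Conclusion and Outlook

The sample complexities of tolerant identity and closeness testing have been determined up to universal constants. One statistic, with a suitable bandwidth, is optimal in every regime. Table I shows that the lower bound in (2) is sometimes the true order, and that in other regimes the truth lies strictly between the two bounds.

**Table I. Orders of the sample complexity as $k\to\infty$.**

| Problem | $\varepsilon_2$ | $\varepsilon_1$ | Range given by (2) | True order |
|---|---|---|---|---|
| Both | $1$ | $k^{-1/10}$ | $k^{9/10}/\log k$ to $k^{9/10}$ | $k^{9/10}/\log k$ |
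| Identity | $1$ | $k^{-1/2}\log^2k$ | $\sqrt k\log k$ to $\sqrt k\log^2k$ | $\sqrt k\log^2k/\log\log k$ |
| Closeness | $1$ | $k^{-1/3}\log^2k$ | $k^{2/3}\log k$ to $k^{2/3}\log^2k$ | $k^{2/3}\log^2k/\log\log k$ |
| Identity | $k^{-1/4}\log k$ | $\varepsilon_2^2$ | $k/\log k$ to $k$ | $k/(\log\log k)^3$ |
| Closeness | $k^{-1/4}\log k$ | $\varepsilon_2^2$ | $k/\log k$ to $k$ | $k/\log\log k$ |

Three questions are not addressed here:

- the dependence on a vanishing error probability, which needs tail bounds in place of Lemma 4;
- the exact order for each individual reference $q$;
- closeness testing with unequal sample sizes.

## Appendix A: Proof of Lemma 4

For complex $z$,

$$|A(z)|\le\tau|z|^2e^{\tau|\operatorname{Im}z|},\qquad |A'(z)|\le2e^{\tau|\operatorname{Im}z|}. \tag{8}$$

The first bound follows from $1-\cos w=w^2\int_0^1(1-s)\cos(sw)\,ds$. For the second, $A'(z)=\frac2\pi\operatorname{Si}(\tau z)$, where $\operatorname{Si}$ is the sine integral. We have $|\operatorname{Si}|\le2$ on the real line and $|\operatorname{Si}'(w)|=|\int_0^1\cos(sw)\,ds|\le e^{|\operatorname{Im}w|}$. Integration along a vertical segment gives the bound.

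Put $z=\lambda+\sqrt\lambda Z$. Put $w=\mu+\sqrt\mu Z'$ if $\mu$ is unknown, and $w=\mu$ if it is known. Use principal square roots, and let

$$\gamma=|\sqrt z-\sqrt\lambda|+|\sqrt w-\sqrt\mu|,\qquad G=|Z|+|Z'|.$$

Since $\operatorname{Re}\sqrt z\ge0$, we have $|\sqrt z+\sqrt\lambda|\ge\max\{\sqrt\lambda,|\sqrt z-\sqrt\lambda|\}$. Thus $|\sqrt z-\sqrt\lambda|\le|Z|$ and $|\sqrt z-\sqrt\lambda|^2\le\sqrt\lambda|Z|$. The same argument applies to $w$, so

$$\gamma\le G,\qquad \gamma^2\le2\sqrt\sigma\,G. \tag{9}$$

The two arguments of $A$ in $f(z,w)$ lie within $\gamma$ of the real numbers $\sqrt\lambda\pm\sqrt\mu$. At those numbers, $0\le A\le\sqrt{2\sigma}$. By (8) and (9),

$$|f(z,w)-f(\lambda,\mu)|\le4\sqrt{2\sigma}\,\gamma e^{\tau\gamma}+4\gamma^2e^{2\tau\gamma}\lesssim\sqrt\sigma\,Ge^{2\tau\gamma}. \tag{10}$$

For $\sigma\le1$ we also have $|z-w|\le\sqrt\sigma(1+G)$, and hence

$$|f(z,w)|\le\tau^2|z-w|^2e^{2\tau\gamma}\le\tau^2\sigma(1+G)^2e^{2\tau\gamma}. \tag{11}$$

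Young's inequality, applied with each of the two bounds in (9), gives

$$4\tau\gamma\le\tfrac14G^2+16\tau^2,\qquad 4\tau\gamma\le\tfrac14G^2+\tfrac34\big(4\sqrt2\,\tau\sigma^{1/4}\big)^{4/3}.$$

Therefore $4\tau\gamma\le G^2/4+16B(\sigma)$. Moreover $G^2/4\le(|Z|^2+|Z'|^2)/2$, so $\mathbb E[(1+G)^4e^{G^2/4}]<\infty$.

Lemma 1 and (10) now give $\mathbb V(h)\lesssim\sigma e^{16B(\sigma)}$. For $\sigma\le1$, Lemma 1 and (11) give $\mathbb V(h)\lesssim\tau^4\sigma^2e^{16B(\sigma)}$. For $\sigma>1$, the minimum in the statement equals $\sigma$. ∎

## Appendix B: Proof of Lemma 5

Let $\xi$ equal $-3\varepsilon/4$ with probability $8/9$ and $6\varepsilon$ with probability $1/9$. Then

$$\mathbb E\xi=0,\qquad\mathbb E|\xi|=4\varepsilon/3,\qquad\mathbb E\xi^2=9\varepsilon^2/2 .$$

Put $I=[-a,b]$, $s=1/(4K)$ and $J=I\setminus(-s,s)$. Since $K\ge2/b$, we have $s\le b/8$ and $\varepsilon\le b/200$. In particular, $\varepsilon\le a$.

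For a polynomial $Q$ of degree at most $D$, the Markov and Bernstein inequalities [13, Ch. 4] state that

$$|Q'(x)|\le\min\Big\{\frac{2D^2}{a+b},\ \frac D{\sqrt{(x+a)(b-x)}}\Big\}\|Q\|_I,\qquad x\in I,$$

where $\|\cdot\|_I$ is the supremum norm on $I$. Let $I'=I$ if $K=2D^2/b$, and let $I'=[-3a/4,b/2]$ otherwise. In both cases $|Q'|\le K\|Q\|_I$ on $I'$.

The interval $I'$ contains both values of $\xi$. It also contains $I\cap[-s,s]$, because in the second case $\sqrt{b/a}<2D/3$ and so $s=\sqrt{ab}/(12D)\le a/18$.

It follows that $|Q(x)|\le|Q(s)|+\frac12\|Q\|_I$ on $I\cap[-s,s]$. Hence $\|Q\|_I\le2\|Q\|_J$, and

$$|\mathbb E[\xi Q(\xi)]|=\big|\mathbb E[\xi(Q(\xi)-Q(0))]\big|\le9\varepsilon^2K\,\|Q\|_J .$$

By the Hahn–Banach and Riesz theorems, the functional $Q\mapsto\mathbb E[\xi Q(\xi)]$ is represented by a signed measure on $J$ of total variation at most $9\varepsilon^2K$. Divide that measure by $x$ and call the result $\nu$. Then

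$$\int x^j\,d\nu=\mathbb E\xi^j\quad(1\le j\le D),\qquad \int|x|\,d|\nu|\le9\varepsilon^2K,\qquad |\nu|(J)\le36\varepsilon^2K^2\le0.0036 .$$

Let $\nu=\nu_+-\nu_-$ be the Jordan decomposition, with masses $m_\pm$. Define

$$P_{X_0}=\frac{\nu_++(1+m_--m_+)\delta_0}{1+m_-},\qquad P_{X_1}=\frac{P_\xi+\nu_-}{1+m_-}.$$

These are probability laws with the same first $D$ moments. The bounds on $\mathbb E|X_0|$ and $\mathbb P[X_0=0]$ are immediate. Since $\mathbb E\xi=0$,

$$\mathbb E|X_1|-|\mathbb EX_1|\ge\frac{\mathbb E|\xi|}{1+m_-}\ge1.3\,\varepsilon .$$

Finally, $\mathbb EX_1^2=\mathbb EX_0^2\le b\,\mathbb E|X_0|\le18\varepsilon^2D^2$. ∎

## Appendix C: Proof of the Upper Bounds in Theorems 1 and 2

It suffices to achieve error at most $1/10$ with a Poisson number of samples of mean $n\ge1$. By Markov's inequality, $\lceil100n\rceil$ samples from each source are enough to run such a test, except with probability $0.02$. Below, $\Gamma$ is a large universal constant on which the implied constants do not depend, and $\lambda_0=n/k$.

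**Step 1: Reduction to Poisson channels.** In closeness testing, the counts are independent Poisson variables with means $\lambda_j=np_j$ and $\mu_j=nq_j$.

In identity testing, first split symbol $i$ into $1+\lfloor kq_i\rfloor$ equally likely parts, as in [14]. This produces distributions $p',q'$ on at most $2k$ symbols, at the same $\ell_1$ distance, with $q'_j\le1/k$. Then add to the $j$th count an independent dark current $\mathcal P(n/k-nq_j')$. The resulting counts have means $\lambda_j=\lambda_0+n(p_j'-q_j')$. We compare them with the known values $\mu_j=\lambda_0$.

Let $\delta=\|p-q\|_1$, and define $d_j,v_j,\sigma_j$ from $(\lambda_j,\mu_j)$ as in Section III. In both problems,

$$\sum_jd_j=n\delta,\qquad\sum_j\sigma_j\le4n,\qquad\sum_jv_j\le4\sqrt{nk}.$$

**Step 2: Mean and variance.** Let $T$ be the sum of the unbiased estimators of $f(\lambda_j,\mu_j)$, and let $S=\mathbb E[T]$. Put $g=\tau^2\lambda_0$ and $\kappa=\min\{g,\sqrt g\}$. Lemmas 3 and 4 give

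$$n\delta-\frac{16\sqrt{nk}}\tau\le S\le n\delta,\qquad \mathbb V(T)\lesssim ne^{16\tau^2}. \tag{12}$$

Lemma 3 and the Cauchy–Schwarz inequality also give

$$S\ge\frac{n\delta^2}{25(\delta+8/\sqrt g+2/g)}\ge\frac n{500}\min\{\delta,\kappa\delta^2\}. \tag{13}$$

For identity testing there is a finer variance bound. With $B=B(\lambda_0)$,

$$\mathbb V(T)\lesssim\min\{n,k\kappa^2\}\,e^{32B}+e^{17\tau^2}S. \tag{14}$$

To prove it, divide the symbols into two groups.

- If $\lambda_j\le2\lambda_0$, then $\sigma_j\le3\lambda_0$ and $B(\sigma_j)\le2B$. Lemma 4 bounds the variance by a constant times $\min\{\lambda_0,g^2\}e^{32B}$. Since $\lambda_0\le g$, this minimum is at most $\min\{\lambda_0,\kappa^2\}$.
- If $\lambda_j>2\lambda_0$, then $d_j\ge\sigma_j/3$. Lemma 3 gives $f(\lambda_j,\lambda_0)\gtrsim\min\{\sigma_j,\sigma_j^2\}$. Lemma 4 then bounds the variance by a constant times $e^{17\tau^2}f(\lambda_j,\lambda_0)$.

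Summing over the symbols gives (14).

**Step 3: The case $r>1/2000$.** By Remark 2, it suffices to take $n=\Gamma k/(\Delta^2\log k)$. Choose $\tau^2=\max\{1,(\log k)/32\}$. Then (12) gives

$$\mathbb E(T-n\delta)^2\lesssim\frac{nk}{\log k}+n\sqrt k\lesssim\frac{(n\Delta)^2}\Gamma .$$

For large $\Gamma$, comparing $T$ with $n(\varepsilon_1+\varepsilon_2)/2$ solves both problems.

**Step 4: The case $r\le1/2000$.** Let $n$ be $\Gamma$ times the right-hand side of (3) or (4), as appropriate. Set $C_1=2000^2$ and

$$\tau^2=\max\{1,C_1R/\lambda_0\},\qquad\theta=\frac n{500}\min\{\varepsilon_2,\kappa\varepsilon_2^2\},\qquad N=\frac{n\varepsilon_2^2}{\sqrt k}\ge\Gamma .$$

The test declares "far" when $T\ge\theta/2$.

We have $\kappa\ge2000\rho$ and $\rho\ge r/\varepsilon_2$, so $\theta\ge4n\varepsilon_1$. By (12) and (13), $S\le\theta/4$ in the close case and $S\ge\theta$ in the far case. Chebyshev's inequality, with (12) and (14), bounds the error probabilities by

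$$\mathrm{err}_{\rm cl}\lesssim\frac{ne^{16\tau^2}}{\theta^2},\qquad \mathrm{err}_{\rm id}\lesssim\frac{e^{32B}}N+\frac{e^{17\tau^2}}\theta . \tag{15}$$

The second bound uses $\min\{n,k\kappa^2\}/\theta^2\lesssim\max\{1/(n\varepsilon_2^2),N^{-2}\}\le1/N$. It remains to show that both bounds in (15) tend to zero as $\Gamma\to\infty$, uniformly in the parameters.

*Both problems with $\tau=1$.* Here $B\le1$ and

$$\theta\gtrsim\min\{n\varepsilon_2,\ n^2\varepsilon_2^2/k,\ n^{3/2}\varepsilon_2^2/\sqrt k\}.$$

Since $N\ge\Gamma$, we get $\theta\gtrsim\Gamma$. In closeness testing, the further bound $n\ge\Gamma k^{2/3}\varepsilon_2^{-4/3}$ gives $\theta^2\gtrsim\Gamma n$. Both errors are thus $\lesssim1/\Gamma$.

*Closeness with $\tau>1$.* Now $n=C_1kR/\tau^2$, and $1<\tau^2\le C_1L_3/\Gamma$. In particular $L_3\ge\Gamma/C_1$. For large $\Gamma$,

$$kR\varepsilon_1^2\ge kr^3\varepsilon_2+kr^4\gtrsim e^{L_3}.$$

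Using $\theta\ge4n\varepsilon_1$, we obtain $\mathrm{err}_{\rm cl}\lesssim e^{17\tau^2-L_3}\le e^{-L_3/2}$, which tends to zero.

*Identity with $\tau>1$.* In the same way, $1<\tau^2\le C_1L_2/\Gamma$ and $kR\varepsilon_1\ge kr^2\gtrsim e^{L_2}$. The second term of $\mathrm{err}_{\rm id}$ is therefore $\lesssim e^{18\tau^2-L_2}$, which tends to zero.

For the first term, the bound $\lambda_0\ge\Gamma\min\{R/L_4,R^2/L_4^3\}$ gives

$$B=\min\Big\{\frac{C_1R}{\lambda_0},\Big(\frac{C_1^2R^2}{\lambda_0}\Big)^{1/3}\Big\}\le C_1\Gamma^{-1/3}L_4 .$$

If $B\le1$, the first term is $\lesssim1/\Gamma$. If $B>1$, then $L_4\ge\Gamma^{1/3}/C_1$. Whichever expression attains the minimum, we then have $\lambda_0\ge\rho^2/B^3$. Consequently

$$N=\sqrt k\,\lambda_0\varepsilon_2^2\ge\sqrt k\,r^2/B^3\gtrsim e^{L_4/2}/B^3 .$$

The first term is then $\lesssim e^{35B-L_4/2}\le e^{-L_4/4}$ for large $\Gamma$, and this also tends to zero. ∎

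## Appendix D: Proof of the Lower Bounds in Theorems 1 and 2

**Step 1: Preliminary reductions.** A known $q$ can be sampled, so $n_{\rm cl}\ge n_{\rm id}$.

Take $q=(\frac14,\frac34)$ and $p=(\frac14+\frac{\varepsilon_i}2,\frac34-\frac{\varepsilon_i}2)$ for $i=1,2$. The relative entropy between these two choices of $p$ is $\lesssim\Delta^2$, so $n_{\rm id}\gtrsim\Delta^{-2}$. This proves both lower bounds for bounded $k$. We may therefore assume that $k$ exceeds any prescribed universal constant.

Suppose $r>1/2$, and put $t=(\varepsilon_1-\Delta)/2\in(0,\frac12)$. Map distributions $p,q$ on $k-2$ symbols to

$$\big((1-t)p,\,t,\,0\big),\qquad\big((1-t)q,\,0,\,t\big).$$

Samples from the new pair can be simulated, and its distance is $(1-t)\|p-q\|_1+2t$. A tester for $(\varepsilon_1,\varepsilon_2)$ thus yields a tester on $k-2$ symbols with thresholds $\Delta/(1-t)$ and $2\Delta/(1-t)\le1$. By Remark 2, the case $r>1/2$ follows from the case $r=1/2$.

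Assume from now on that $r\le1/2$, and write $\varepsilon=\varepsilon_2$. Then $\Delta\asymp\varepsilon$ and $\rho\varepsilon\le2r$. The terms of (3) and (4) that do not involve $R$ follow from (1). For the remaining terms we may assume $\varepsilon_1>0$.

**Step 2: Two priors.** Suppose $D$ and $b$ satisfy

$$K\le10^{-4}\rho, \tag{16}$$

and suppose $k/D^2$ exceeds a large universal constant. Lemma 5 applies and gives $\mathbb E|X_0|\le\varepsilon_1/500$.

Fix $0<\lambda_0\le\Lambda$ and $0\le\eta\le10^{-4}\lambda_0/\Lambda$. Under hypothesis $H_i$, draw $k$ independent pairs

$$(\lambda_j,\mu_j)=\begin{cases}(\lambda_0(1+X_i),\ \lambda_0)&\text{with probability }1-\eta,\\(\Lambda,\Lambda)&\text{with probability }\eta,\end{cases}$$

using a fresh copy of $X_i$ for each $j$. Observe independent Poisson counts with these means. Let $p$ and $q$ be the normalizations of the vectors $(\lambda_j)$ and $(\mu_j)$. When $\eta=0$, the distribution $q$ is uniform.

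**Claim.** *If the laws of the counts under $H_0$ and $H_1$ are within total variation distance $0.1$, then $n_{\rm cl}>k\lambda_0/100$. If also $\eta=0$, then $n_{\rm id}>k\lambda_0/100$.*

To prove the claim, set

$$\alpha=\frac{\sum_j|\lambda_j-\mu_j|}{k\lambda_0},\qquad\beta=\frac{\sum_j(\lambda_j-\mu_j)}{k\lambda_0},\qquad m=\frac{\sum_j\mu_j}{k\lambda_0}\ge1 .$$

By the triangle inequality, $\big|m\|p-q\|_1-\alpha\big|\le|\beta|\le\alpha$.

Under $H_0$, Markov's inequality gives $\alpha\le\varepsilon_1/2$ with probability at least $0.99$. On that event, $\|p-q\|_1\le\varepsilon_1$ and $|\beta|\le1/4$.

Under $H_1$, the variances of $\alpha$ and $\beta$ are at most $18\varepsilon^2D^2/k$. With probability at least $0.99$, both lie within $\varepsilon/20$ of their means. In that case $\alpha-|\beta|\ge1.1\varepsilon$. Also $|\beta|\le1/4$, because $\mathbb EX_1=\mathbb EX_0$. Since $\mathbb E[m-1]\le10^{-4}$, we have $m\le1.01$ with probability at least $0.99$. On the intersection of these events, $\|p-q\|_1\ge\varepsilon$.

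Now suppose a tester succeeds with $1\le n\le k\lambda_0/100$. On the events above, each of the two total counts has mean at least $k\lambda_0/2\ge50n$. By Chebyshev's inequality, both totals are at least $n$, except with probability $0.05$. Arrange each observed multiset in random order and give its first $n$ symbols to the tester. Conditionally on the intensities and the totals, these are independent samples from $p$ and $q$.

The resulting test of $H_0$ against $H_1$ has error probabilities summing to at most $2/3+0.03+0.1<0.8$. This is impossible at total variation distance $0.1$, and the claim follows.

In the remaining steps, $c$ is a small universal constant chosen to ensure (16). We take $D=\lceil\Gamma L_j\rceil$ for some $j\in\{2,3,4\}$ and a large universal constant $\Gamma$. Since $L_j\lesssim\log k$, the condition on $k/D^2$ holds for large $k$. Recall that if two laws have $\chi^2$-divergence $x$, their $k$-fold products are within total variation distance $\frac12\sqrt{e^{kx}-1}$.

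**Step 3: The third term of (3).** Choose

$$D=\lceil\Gamma L_4\rceil,\qquad\lambda_0=\Lambda=c\min\Big\{\frac RD,\frac{R^2}{D^3}\Big\},\qquad b=\sqrt{\frac D{64\lambda_0}},\qquad\eta=0 .$$

If $\rho\le1$, then $R\le2\rho$ and $K\le16\sqrt{\lambda_0D^3}\lesssim\sqrt c\,\rho$. If $\rho>1$, then $R\le2\rho^2$ and

$$K\le\frac{3D}{\min\{b,\sqrt b\}}\lesssim\max\{(\lambda_0D)^{1/2},(\lambda_0D^3)^{1/4}\}\lesssim c^{1/4}\rho .$$

Thus (16) holds for small $c$. In both cases $\lambda_0\le\rho^2$, so $\varepsilon^4\lambda_0^2\lesssim r^4$.

The atom of $X_0$ at zero gives $P_0\ge\frac12\Pi_{\lambda_0}$. Since $M^2=\Lambda D/64$, Lemma 6 yields

$$k\chi^2(P_1\|P_0)\le2k\,\Xi_{\lambda_0}\lesssim kr^4D^2e^{-3D/2}\lesssim e^{L_4-D}.$$

This is arbitrarily small for large $\Gamma$. The claim gives $n_{\rm id}\gtrsim k\min\{R/L_4,R^2/L_4^3\}$.

**Step 4: The terms $kR/L_2$ and $kR/L_3$.** Let $L=L_2$ for identity testing and $L=L_3$ for closeness testing. In both cases $L\ge L_4$. If $R\ge L^2$, Step 3 already gives the lower bound $kR/L_4\ge kR/L$.

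Assume therefore that $R<L^2$, and choose

$$D=\lceil\Gamma L\rceil,\qquad\lambda_0=\frac{cR}D,\qquad\Lambda=M=\frac D{64},\qquad b=\frac{D}{64\lambda_0}.$$

For $c\le1/64$ we have $\lambda_0\le\Lambda$ and $b\ge1$. Hence

$$K=\min\{128cR,\ 24\sqrt{cR}\}\lesssim\sqrt c\,\rho,$$

and (16) holds for small $c$. Also $\rho\le\sqrt R\le D$, so $\lambda_0\le2\rho$ and $\varepsilon\lambda_0\le4r$. Lemma 6 gives

$$\Xi_\Lambda\lesssim(\varepsilon\lambda_0)^4e^{-3D/2}. \tag{17}$$

*Identity.* Take $\eta=0$. By subadditivity, the Cauchy–Schwarz inequality and (17), the total variation distance between the laws of the counts is at most

$$k\sqrt{\Xi_\Lambda}\lesssim kr^2e^{-3D/4}\le e^{L_2-3D/4}.$$

This is small for large $\Gamma$, so the claim gives $n_{\rm id}\gtrsim kR/L_2$.

*Closeness.* Take $\eta=10^{-4}\lambda_0/\Lambda$. The heavy symbols shared by $p$ and $q$ serve as a mask, as they do in the non-tolerant lower bound of [4]. The pair of counts for one symbol has law

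$$Q_i=(1-\eta)\,P_i\otimes\Pi_{\lambda_0}+\eta\,\Pi_\Lambda\otimes\Pi_\Lambda .$$

Bound $Q_0$ from below by its second component. By (7) and (17),

$$k\chi^2(Q_1\|Q_0)\le\frac k\eta\,\Xi_\Lambda\,e^{(\Lambda-\lambda_0)^2/\Lambda}\lesssim k\varepsilon(\varepsilon\lambda_0)^3De^{-3D/2+D/64}\lesssim k\varepsilon r^3e^{-D}\le e^{L_3-D}.$$

This is small for large $\Gamma$, so the claim gives $n_{\rm cl}\gtrsim kR/L_3$. ∎
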